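\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfl}{\mathbf{l}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
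\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\half}{\frac{1}{2}}

\title{Quantum Cluster Characters by Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be an acyclic valued quiver and $\FF$ a finite field. We give a short proof of Rupel's theorem that the quantum cluster character matches the exceptional $\FF$-representations of $Q$ with the non-initial quantum cluster variables. A single power series conjugates the characters of all summands of a local tilting representation to monomials. The exchange relation and the mutated exchange matrix are then obtained from one submodule of the summand being exchanged, together with a duality. Green's formula is not needed, and all mutations are treated at once.
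\end{abstract}

\keywords{quantum cluster algebra, valued quiver, torsion pair}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

The variables of a cluster algebra \cite{FZ} are defined by a recursion, and one would like closed formulas for them. For an acyclic quiver the recursion is modeled by the mutation of tilting objects \cite{BMRRT}. Caldero and Chapoton \cite{CC} in finite type, and Caldero and Keller \cite{CK} in general, used this model to express cluster variables through Grassmannians of subrepresentations. Hubery \cite{H1} developed a Hall algebra approach to the same problem for valued quivers.

For the quantum cluster algebras of Berenstein and Zelevinsky \cite{BZ}, Rupel \cite{R1} attached to a valued representation $V$ over a finite field $\FF$ the \emph{quantum cluster character}
\begin{equation}\label{eq:qcc}
X_V=\sum_{U\subset V}|\FF|^{-\half\langle\bfu,\bfv-\bfu\rangle}X^{-\bfu^*-{}^*(\bfv-\bfu)}.
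\end{equation}
The notation is recalled in Sections~\ref{sec:rep} and~\ref{sec:qca}. Our purpose is to give a simpler proof of the main theorem of \cite{R2}.

\begin{theorem}[Rupel]\label{th:main}
Let $(\tilde Q,\bfd)$ be an acyclic valued quiver, $Q$ the full subquiver on its mutable vertices, $\tilde B$ its exchange matrix, and $\Lambda$ any matrix compatible with $\tilde B$. Then $V\mapsto X_V$ is a bijection from the isomorphism classes of exceptional $\FF$-representations of $Q$ onto the non-initial quantum cluster variables of $\cA_{|\FF|}(\tilde B,\Lambda)$.
\end{theorem}

This includes the case of principal coefficients considered in \cite{R2}. The theorem was conjectured in \cite{R1}, and Qin \cite{Q} proved it for equally valued quivers. The proof in \cite{R2} follows \cite{H1}. It establishes two multiplication formulas by means of Hall numbers and Green's formula, then two commutation formulas, and finally verifies matrix mutation case by case. Multiplication formulas have since been rederived and extended through various Hall algebras \cite{BR,DXZ,FPZ,CDZ,FuZ} and through sheaves \cite{SXX}. We know of no other proof of Theorem~\ref{th:main} for general valuations.

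We do not multiply characters. Instead, for a local tilting representation $T$, we count homomorphisms according to their images. This shows that the characters of all summands of $T$ are conjugates of monomials by one series, so they quasi-commute. When a summand $V$ is exchanged, the series changes by a factor, and conjugation by that factor multiplies the monomial of $V$ by a sum of two terms. These terms correspond to the submodules $0$ and $tV$ of $V$, where $tV$ is the common kernel of all maps from $V$ to the remaining summands. This is the exchange relation, and matrix mutation becomes a change of basis.

Apart from the definition of quantum seed mutation and standard homological algebra, we use two results without proof, Theorems~\ref{th:hr} and~\ref{th:conn}. Both belong to classical tilting theory and do not involve characters or exchange matrices. The proof in \cite{R2} quotes these facts as well.

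The representation theory is in Section~\ref{sec:rep}, and Section~\ref{sec:qca} fixes our conventions on quantum seeds. The conjugation formula and the exchange relation are proved in Section~\ref{sec:char}. Section~\ref{sec:mat} treats exchange matrices, and Section~\ref{sec:seed} concludes the proof.

\subsection{Notation}
We put $q=|\FF|$ and $[b]_+=\max(b,0)$. Dimensions are taken over $\FF$. An object named by a capital letter has its class in the Grothendieck group named by the corresponding bold lowercase letter.

\section{Acknowledgements}

The idea of realizing cluster transformations as conjugation by the generating series of a torsion class is due to Nagao \cite{N}, who worked with skew-symmetric matrices and motivic Hall algebras. Theorem~\ref{th:conj} is an elementary finite field version of it. See also Keller \cite{K}, Efimov \cite{E}, Bridgeland \cite{B}, and Labardini-Fragoso and Mou \cite{LM}, who combine the idea with $\tau$-tilting theory. Lemma~\ref{lem:count} is Riedtmann's formula \cite{Ri} in the form used by Reineke \cite{Re}.

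The objects $A$, $A'$, $E$ below, and the description of a column of the exchange matrix by their multiplicities, come from \cite{H1,R2}. The class $\cW$ is a perpendicular category as in \cite{GL,J}, and the duality in Corollary~\ref{cor:dual} is that of \cite{AIR}. The matrices in Section~\ref{sec:mat} are those of $g$-vectors and $c$-vectors \cite{NZ,ST}. Our contribution is the uniform argument of Section~\ref{sec:pairs} and its combination with Nagao's idea into a short proof for valued quivers.

\section{Valued Quiver Representations}\label{sec:rep}

Let $\tilde Q$ be an acyclic quiver with vertices $1,\dots,m$ and valuations $d_i\in\ZZ_{>0}$. Let $Q$ be the full subquiver on $1,\dots,n$. A representation of $\tilde Q$ has a finite-dimensional $\FF_{q^{d_i}}$-vector space at each vertex $i$, and along each arrow $i\to j$ a map which is linear over $\FF_{q^{d_i}}\cap\FF_{q^{d_j}}$. These representations are the modules over a finite-dimensional hereditary $\FF$-algebra $H$, and we call them \emph{modules}.

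The classes $\alpha_i$ of the simple modules identify the Grothendieck group with $\ZZ^m$. Let $I_i$ be the injective hull of the $i$th simple. The representations of $Q$ are the modules $M$ with $\Hom(M,I_j)=0$ for all $j>n$, and their classes lie in $\ZZ^n\subset\ZZ^m$.

Define an $m\times m$ matrix $B$ as follows. If there are $r>0$ arrows $i\to j$, then $b_{ij}=rd_j/\gcd(d_i,d_j)$ and $b_{ji}=-rd_i/\gcd(d_i,d_j)$. All other entries are zero. With $D=\operatorname{diag}(d_1,\dots,d_m)$, the matrix $DB$ is skew-symmetric. The Euler form $\dim\Hom-\dim\Ext^1$ is given by $\langle\alpha_i,\alpha_j\rangle=d_i(\delta_{ij}-[b_{ij}]_+)$. For $\bfx\in\ZZ^m$, let ${}^*\bfx$ and $\bfx^*$ be the vectors with coordinates $\langle\alpha_i,\bfx\rangle/d_i$ and $\langle\bfx,\alpha_i\rangle/d_i$ respectively. Then
\begin{equation}\label{eq:euler}
\langle\bfx,\bfy\rangle=\bfx^tD({}^*\bfy)=\bfy^tD\bfx^*,\qquad B\bfx=\bfx^*-{}^*\bfx,\qquad {}^*[I_i]=\alpha_i.
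\end{equation}
Since $\tilde Q$ is acyclic, $\bfx\mapsto{}^*\bfx$ is an automorphism of $\ZZ^m$. In particular the Euler form is nondegenerate.

To treat initial and non-initial variables together, let $\cC\subset D^b(H)$ consist of the complexes of injectives in degrees $0$ and $1$. This subcategory is closed under extensions. As $H$ is hereditary, its objects are the sums $L=M\oplus I[-1]$ with $M=H^0L$ a module and $I$ injective. Writing $\Ext^1(L,L')=\Hom(L,L'[1])$, we have
\begin{equation}\label{eq:ext}
\Ext^1(M\oplus I[-1],M'\oplus I'[-1])=\Ext^1(M,M')\oplus\Hom(M,I').
\end{equation}
For a module $M$ and $L\in\cC$ we have $\Hom(M,L)=\Hom(M,H^0L)$, and $\Hom(M,L[j])=0$ for $j\neq0,1$. Hence $\langle\bfm,\bfl\rangle=\dim\Hom(M,L)-\dim\Ext^1(M,L)$, and the class of modules
\[\cF(L)=\{M:\Ext^1(M,L)=0\}\]
is closed under submodules and extensions. Likewise, the condition $\Ext^1(L,M)=0$ passes to quotients of $M$.

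\subsection{Tilting Theory}
An object $L$ is \emph{rigid} if $\Ext^1(L,L)=0$, and \emph{exceptional} if it is also indecomposable. It is \emph{basic} if it has no repeated indecomposable summand. We write $\add L$ for the sums of summands of $L$. A basic rigid module $M$ with $|\supp M|$ indecomposable summands is \emph{local tilting}.

\begin{theorem}[Happel--Ringel \cite{HR}, Bongartz \cite{Bo}]\label{th:hr}\mbox{}
\begin{enumerate}
\item The endomorphism ring of an exceptional module is a division ring.
\item The indecomposable summands of a basic rigid module $M$ have linearly independent classes. If $M$ is local tilting, these classes form a basis of $\ZZ^{\supp M}$.
\item Every basic rigid module is a summand of a local tilting module with the same support.
\end{enumerate}
\end{theorem}

By \eqref{eq:ext} and part (2), a basic rigid object of $\cC$ has at most $m$ indecomposable summands. Those with exactly $m$ are called \emph{silting}. They are the objects
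\[T=M\oplus\bigoplus_{j\notin\supp M}I_j[-1]\qquad\text{with $M$ local tilting}.\]
A silting object is maximal: if $T\oplus L$ is rigid with $L\in\cC$, then $L\in\add T$. The classes of its summands form a basis of $\ZZ^m$, because the vectors $[I_j]$ are unitriangular. We call $T$ a \emph{cluster object} if $M$ is a representation of $Q$, that is, if $T$ contains the \emph{frozen} summands $I_j[-1]$ for $j>n$.

The next theorem goes back to \cite{HU,BMRRT}. We use Hubery's version for hereditary artin algebras, applied to $Q$.

\begin{theorem}[{\cite[Theorem 19]{H2}}]\label{th:conn}
Each non-frozen indecomposable summand of a cluster object can be replaced in exactly one way to give a different cluster object. Any two cluster objects are connected by a sequence of such replacements.
\end{theorem}

We label summands starting from $T^0=(I_1[-1],\dots,I_m[-1])$, and for $k\le n$ we let $\mu_k$ replace the $k$th summand. A \emph{labeled cluster object} is a tuple $T=(T_1,\dots,T_m)$ obtained from $T^0$ in this way.

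\subsection{Exchange Pairs}\label{sec:pairs}
Let $T=R\oplus V$ and $T'=R\oplus W$ be non-isomorphic silting objects, with $V$ and $W$ indecomposable. By maximality $V\oplus W$ is not rigid, so we may choose the notation so that
\[\Ext^1(V,W)\neq0.\]
Then $V$ is a module by \eqref{eq:ext}, while $W$ may be a module or a shifted injective. Let $\ZZ R$ be the lattice spanned by the classes of the summands of $R$, and put
\[\cW=\{M\in\cF(R):\Hom(M,R)=0\}.\]
This class is closed under extensions. For $M\in\cF(R)$, let $tM$ be the intersection of the kernels of all maps $M\to H^0R$.

\begin{lemma}\label{lem:t}
If $M\in\cF(R)$, then $M/tM\in\cF(T)\cap\cF(T')$, and $tM$ is the largest submodule of $M$ lying in $\cW$.
\end{lemma}
\begin{proof}
The module $M/tM$ embeds in a power of $H^0R$, which gives the first claim. In particular $\Ext^1(M/tM,R)=0$, so every map $tM\to R$ extends to $M$ and is therefore zero. Thus $tM\in\cW$. Any submodule lying in $\cW$ is killed by all maps $M\to R$, so it is contained in $tM$.
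\end{proof}

\begin{proposition}\label{prop:pair}
Put $C=tV$, $A=V/C$ and $d=\dim\End V$.
\begin{enumerate}
\item We have $C\ne0$ and $A\in\add R$. The class of every module in $\cW$ is an integer multiple of $\bfc=\bfv-\bfa$.
\item We have $\langle\bfc,\bfv\rangle=-\langle\bfc,\bfw\rangle=\dim\Ext^1(V,W)=d$, and $\cW\cap\cF(W)=0$.
\item There is a triangle $W\to E\to V\to W[1]$ with $E\in\add R$. The objects $E$ and $A$ have no common indecomposable summand.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Lemma~\ref{lem:t} gives $\Ext^1(A,T\oplus W)=0$. Hence $\Ext^1(C,W)\cong\Ext^1(V,W)\neq0$, and $C\neq0$. Since $\Ext^1(T\oplus A,V)=0$ and $A$ is a quotient of $V$, we also have $\Ext^1(T\oplus A,A)=0$. So $T\oplus A$ is rigid and $A\in\add T$. Being smaller than $V$, the module $A$ lies in $\add R$.

It follows that $\bfc=\bfv-\bfa$ is a primitive vector. The lattice $\{\bfx:\langle\bfx,\ZZ R\rangle=0\}$ has rank one and contains the classes of all modules in $\cW$, including $\bfc$. It therefore equals $\ZZ\bfc$.

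(2) The restriction map $\End V\to\Hom(C,V)$ is surjective because $\Ext^1(A,V)=0$, and injective because $\End V$ is a division ring. As $\Ext^1(C,V)=0$, we get $\langle\bfc,\bfv\rangle=d$.

The image of a nonzero map $C\to H^0W$ would lie in $\cW$, so by (1) the map would be injective. This would force $\Ext^1(C,W)=0$, which is false. Thus $\Hom(C,W)=0$ and $\langle\bfc,\bfw\rangle=-\dim\Ext^1(V,W)<0$.

Each of $\bfv$ and $\bfw$ generates $\ZZ^m/\ZZ R$, so $\bfw\equiv\pm\bfv$ modulo $\ZZ R$. Pairing with $\bfc$ shows that $\bfv+\bfw\in\ZZ R$ and $\langle\bfc,\bfw\rangle=-d$. Finally, a nonzero $N\in\cW$ has $\langle\bfn,\bfw\rangle<0$ by (1), so $\Ext^1(N,W)\neq0$.

(3) By (2) we have $t(H^0W)=0$. Lemma~\ref{lem:t} and \eqref{eq:ext} then give $\Ext^1(W,V)=0$. Complete a nonzero map $\eta\colon V\to W[1]$ to a triangle $W\to E\to V\to W[1]$. Then $E\in\cC$, and
\[\Ext^1(E,T)=0=\Ext^1(T',E),\]
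because the same holds with $V$ or $W$ in place of $E$. The map $\End V\to\Ext^1(V,W)$, $f\mapsto\eta f$, is injective, hence bijective by (2). So $\Ext^1(V,E)=0$. Together with $\Ext^1(W,E)=0$ this gives $\Ext^1(E,E)=0$. Thus $T\oplus E$ is rigid and $E\in\add T$. Since $\bfe=\bfv+\bfw\in\ZZ R$, in fact $E\in\add R$.

Suppose that $N$ is an indecomposable summand of both $E$ and $A$. The component $N\to V$ of $E\to V$ is nonzero, since otherwise $N$ would be a summand of $W$. So the composite $V\twoheadrightarrow A\twoheadrightarrow N\to V$ is a nonzero endomorphism which kills $C\neq0$. This is impossible in the division ring $\End V$.
\end{proof}

\begin{corollary}\label{cor:tors}
A module $M$ lies in $\cF(T)$ if and only if it has a submodule $N\in\cW$ with $M/N\in\cF(T')$. This submodule is unique.
\end{corollary}
\begin{proof}
The triangle gives a surjection $\Ext^1(M,E)\to\Ext^1(M,V)$ for every module $M$. Hence $\cF(T)=\cF(R)$, and this class contains $\cW$, $\cF(T')$ and their extensions. Conversely, for $M\in\cF(R)$ we may take $N=tM$. Any other choice $N$ is contained in $tM$, and $tM/N$ lies in $\cF(T')$ and has no nonzero map to $R$. So $tM/N\in\cW\cap\cF(W)=0$.
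\end{proof}

\begin{corollary}\label{cor:dual}
We have $\dim\End W=d$. There is an object $A'\in\add R$, with no indecomposable summand in common with $E$, such that
\[B\bfc={}^*(\bfa+\bfa'-\bfe).\]
\end{corollary}
\begin{proof}
The inverse Nakayama functor followed by $\Hom_\FF(-,\FF)$ is a duality between injective $H$-modules and injective $H^{\mathrm{op}}$-modules. Apply it termwise to complexes and shift by $[-1]$. This gives a triangle duality $\dagger\colon D^b(H)\to D^b(H^{\mathrm{op}})$ which carries $\cC$ onto its analogue for $H^{\mathrm{op}}$. It preserves silting objects and reverses the arguments of $\Ext^1$ and of the Euler form. So Proposition~\ref{prop:pair} applies over $H^{\mathrm{op}}$, with $(W^\dagger,V^\dagger)$ in place of $(V,W)$.

Translating back, we get $\dim\End W=\dim\Ext^1(V,W)=d$, and an object $A'\in\add R$ for which $\bfc'=\bfw-\bfa'$ satisfies
\[\langle\ZZ R,\bfc'\rangle=0,\qquad\langle\bfv,\bfc'\rangle=-d.\]
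An object of $\add R$ is determined by its class, so the middle term of the new triangle is $E^\dagger$. Hence $A'$ and $E$ have no common indecomposable summand.

The identity $\langle\bfx,\bfc'\rangle=-\langle\bfc,\bfx\rangle$ holds for $\bfx\in\ZZ R$ and for $\bfx=\bfv$, hence for all $\bfx$. This says that $\bfc^*=-{}^*\bfc'$. Therefore $B\bfc=-{}^*(\bfc+\bfc')={}^*(\bfa+\bfa'-\bfe)$.
\end{proof}

\section{Quantum Cluster Algebras}\label{sec:qca}

We follow \cite{BZ}, with $q=|\FF|$. Let $\tilde B$ consist of the first $n$ columns of $B$. A skew-symmetric integer $m\times m$ matrix $\Lambda$, viewed as a bilinear form, is \emph{compatible} with $\tilde B$ if
\begin{equation}\label{eq:compat}
\Lambda(\tilde B\bfu,\bfy)=\bfu^tD\bfy\qquad(\bfu\in\ZZ^n,\ \bfy\in\ZZ^m).
\end{equation}
Fix such a $\Lambda$, and note that $\tilde B$ is then injective. The quantum torus $\cT$ has a basis $\{X^\bfx\}_{\bfx\in\ZZ^m}$ with $X^\bfx X^\bfy=q^{\half\Lambda(\bfx,\bfy)}X^{\bfx+\bfy}$. We allow real coefficients, which has no effect on the cluster variables.

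A \emph{quantum seed} $(\bfX,\tilde B',\Lambda')$ consists of a compatible pair $(\tilde B',\Lambda')$ and a tuple $\bfX=(X'_1,\dots,X'_m)$ in the skew field of fractions of $\cT$. The tuple must generate a quantum torus with relations $X'_iX'_j=q^{\lambda'_{ij}}X'_jX'_i$. Its normalized monomials are
\[\bfX^\bfy=q^{-\half\sum_{i<j}\lambda'_{ij}y_iy_j}(X'_1)^{y_1}\cdots(X'_m)^{y_m}.\]
For $k\le n$ put $\bfb_\pm=\sum_i[\pm b'_{ik}]_+\alpha_i$. Let $\sE$ be the $m\times m$ identity matrix with its $k$th column replaced by $\bfb_+-\alpha_k$. Let $\sF$ be the $n\times n$ identity matrix with its $k$th row replaced by the entries $[-b'_{kj}]_+-\delta_{kj}$. The \emph{mutation} $\mu_k$ makes the replacements
\begin{equation}\label{eq:mut}
X'_k\ \mapsto\ \bfX^{\bfb_+-\alpha_k}+\bfX^{\bfb_--\alpha_k},\qquad \tilde B'\ \mapsto\ \sE\tilde B'\sF,\qquad \Lambda'\ \mapsto\ \sE^t\Lambda'\sE.
\end{equation}
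It is an involution on quantum seeds \cite[Sections 3 and 4]{BZ}.

The initial seed is $((X^{\alpha_1},\dots,X^{\alpha_m}),\tilde B,\Lambda)$. The \emph{quantum cluster variables} are the entries of the seeds obtained from it by mutations, and they generate $\cA_{|\FF|}(\tilde B,\Lambda)$. One obtains the same variables by mutating with $q$ an indeterminate and then specializing the Laurent expansions. Indeed, the exchange relations specialize once denominators are cleared, and $\cT$ is a domain.

\section{The Quantum Cluster Character $X_V$}\label{sec:char}

For $\bfx\in\ZZ^m$ and $\bfu\in\ZZ^n$ put
\[Z^\bfx=X^{-{}^*\bfx},\qquad Y^\bfu=q^{\half\langle\bfu,\bfu\rangle}X^{-B\bfu}.\]
By \eqref{eq:euler} and \eqref{eq:compat} we have $\Lambda(B\bfu,{}^*\bfx)=\langle\bfu,\bfx\rangle$ and $\Lambda(B\bfu,\bfx^*)=\langle\bfx,\bfu\rangle$. It follows that
\begin{equation}\label{eq:YZ}
Y^\bfu Y^{\bfu'}=q^{-\langle\bfu,\bfu'\rangle}Y^{\bfu+\bfu'},\qquad
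Y^\bfu Z^\bfx=q^{\langle\bfu,\bfx\rangle}Z^\bfx Y^\bfu,\qquad
Z^\bfx Y^\bfu=q^{-\half\langle\bfu,\bfx-\bfu\rangle}X^{-\bfu^*-{}^*(\bfx-\bfu)}.
\end{equation}
If $L\in\cC$ and $H^0L$ is a representation of $Q$, define
\begin{equation}\label{eq:XL}
X_L=Z^\bfl\sum_{U\subset H^0L}Y^\bfu.
\end{equation}
For a representation of $Q$ this is \eqref{eq:qcc}, and $X_{I_i[-1]}=X^{\alpha_i}$ is the $i$th initial variable.

\subsection{Conjugation and Commutation}
We complete $\cT$ by allowing formal sums whose exponents lie in finitely many translates of $-\tilde B\ZZ_{\ge0}^n$. The result is an algebra containing $\cT$, because $\tilde B$ is injective. For a class $\cE$ of representations of $Q$ which contains $0$ and is closed under isomorphism, put
\[\Phi_\cE=\sum_{M\in\cE}\frac{Y^\bfm}{|\Aut M|}.\]
Sums of this kind run over isomorphism classes. The series has constant term $1$, so it is invertible.

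\begin{lemma}\label{lem:count}
Let $U$ be a representation of $Q$, and let $s(M)$ be the number of surjections $M\to U$ with kernel in $\cE$. Then
\[Y^\bfu\Phi_\cE=\sum_Ms(M)\frac{Y^\bfm}{|\Aut M|}.\]
\end{lemma}
\begin{proof}
Fix $K\in\cE$. The group $\Aut M$ acts on the set of exact sequences $0\to K\to M\to U\to0$. The orbits are the elements of $\Ext^1(U,K)$ with middle term $M$, and the stabilizers are isomorphic to $\Hom(U,K)$. Each surjection with kernel isomorphic to $K$ occurs in $|\Aut K|$ sequences. So the total contribution of these surjections to the right side is
\[\frac{|\Ext^1(U,K)|}{|\Hom(U,K)|}\,\frac{Y^{\bfu+\bfk}}{|\Aut K|}=Y^\bfu\frac{Y^\bfk}{|\Aut K|}.\qedhere\]
\end{proof}

\begin{theorem}\label{th:conj}
Let $L\in\cC$. Suppose that $\cE\subset\cF(L)$ is closed under extensions and contains the kernel and the image of every map $M\to H^0L$ with $M\in\cE$. Then
\[\Phi_\cE Z^\bfl\Phi_\cE^{-1}=Z^\bfl\sum_{U\subset H^0L,\ U\in\cE}Y^\bfu.\]
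\end{theorem}
\begin{proof}
For $M\in\cE$ we have $q^{\langle\bfm,\bfl\rangle}=|\Hom(M,H^0L)|$. So \eqref{eq:YZ} gives
\[\Phi_\cE Z^\bfl=Z^\bfl\sum_{M\in\cE}|\Hom(M,H^0L)|\frac{Y^\bfm}{|\Aut M|}.\]
Sort the maps $M\to H^0L$ by their image $U$, which lies in $\cE$. A surjection onto such a $U$ has its source in $\cE$ exactly when its kernel is in $\cE$. By Lemma~\ref{lem:count}, the maps with image $U$ contribute $Z^\bfl Y^\bfu\Phi_\cE$.
\end{proof}

Let $T$ be a cluster object. Because of the frozen summands, $\cF(T)$ consists of representations of $Q$. Write $\Psi_T(z)=\Phi_{\cF(T)}\,z\,\Phi_{\cF(T)}^{-1}$. For $L\in\add T$, the class $\cF(T)$ contains $H^0L$ and is closed under submodules and extensions. Theorem~\ref{th:conj} therefore gives the following.

\begin{corollary}\label{cor:frame}
If $T$ is a cluster object, then $X_L=\Psi_T(Z^\bfl)$ for every $L\in\add T$.
\end{corollary}

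\subsection{The Exchange Relation}

\begin{theorem}\label{th:exch}
In the notation of Section~\ref{sec:pairs}, suppose that $T$ and $T'$ are cluster objects. Then
\[X_V=\Psi_{T'}\bigl(Z^{\bfe-\bfw}+Z^{\bfa+\bfa'-\bfw}\bigr).\]
\end{theorem}
\begin{proof}
Take $\cE=\cW$ in Lemma~\ref{lem:count} and divide by $|\Aut U|$, so that kernels are counted in place of surjections. Summing over $U\in\cF(T')$ and using Corollary~\ref{cor:tors}, we obtain
\[\Phi_{\cF(T')}\Phi_\cW=\Phi_{\cF(T)}.\]
Corollary~\ref{cor:frame} now gives $X_V=\Psi_{T'}(\Phi_\cW Z^\bfv\Phi_\cW^{-1})$.

We check that Theorem~\ref{th:conj} applies to $\cE=\cW$ and $L=V$. We have $\cW\subset\cF(V)$ by Corollary~\ref{cor:tors}. A map $N\to V$ with $N\in\cW$ has its kernel and image in $\cF(R)$. The image has no nonzero map to $R$, so it lies in $\cW$. The class of the kernel is then a multiple of $\bfc$. It is thus orthogonal to $\ZZ R$, so the kernel lies in $\cW$ too.

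A submodule of $V$ lying in $\cW$ is contained in $C$ and has class in $\ZZ\bfc$. Hence it is $0$ or $C$, and
\[\Phi_\cW Z^\bfv\Phi_\cW^{-1}=Z^\bfv+Z^\bfv Y^\bfc.\]
Here $\bfv=\bfe-\bfw$. Since $\langle\bfc,\bfv-\bfc\rangle=\langle\bfc,\bfa\rangle=0$, equation \eqref{eq:YZ} and Corollary~\ref{cor:dual} give $Z^\bfv Y^\bfc=X^{-{}^*\bfv-B\bfc}=Z^{\bfa+\bfa'-\bfw}$.
\end{proof}

\section{Mutations of Exchange Matrices}\label{sec:mat}

Let $T$ be a labeled cluster object. By Corollary~\ref{cor:dual} and induction from $T^0$, we have $\dim\End T_i=d_i$ for all $i$. Let $G_T\in GL_m(\ZZ)$ be the matrix with columns $-{}^*\bft_1,\dots,-{}^*\bft_m$, and put
\[\Gamma_T=D^{-1}(G_T^t)^{-1}D,\qquad B_T=G_T^{-1}B\,\Gamma_T,\qquad \Lambda_T=G_T^t\Lambda G_T.\]
Let $\tilde B_T$ consist of the first $n$ columns of $B_T$. Since $\Gamma_T^tDG_T=D$, the columns $\gamma_i$ of $\Gamma_T$ are characterized by
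\[\langle\gamma_i,\bft_j\rangle=-d_i\delta_{ij},\]
and $DB_T=\Gamma_T^t(DB)\Gamma_T$ is skew-symmetric.

For $k\le n$, Proposition~\ref{prop:pair} applied to $T$ and $\mu_kT$ shows that $\gamma_k=\pm\bfc\in\ZZ^n$. Hence $\tilde B_T$ is an integer matrix. It is compatible with $\Lambda_T$, because by \eqref{eq:compat}
\[\Lambda_T(B_T\alpha_k,\alpha_j)=\Lambda(B\gamma_k,G_T\alpha_j)=\gamma_k^tDG_T\alpha_j=d_k\delta_{kj}.\]

\begin{theorem}\label{th:mat}
Let $T=\mu_kT'$ be labeled cluster objects, and suppose that $V=T_k$ and $W=T'_k$ satisfy $\Ext^1(V,W)\neq0$. Form $\bfb_\pm$, $\sE$ and $\sF$ from $\tilde B_{T'}$ and $k$. Then
\[G_{T'}\bfb_+=-{}^*\bfe,\qquad G_{T'}\bfb_-=-{}^*(\bfa+\bfa'),\qquad \tilde B_T=\sE\tilde B_{T'}\sF,\qquad\Lambda_T=\sE^t\Lambda_{T'}\sE.\]
\end{theorem}
\begin{proof}
Write $B_{T'}=(b'_{ij})$. As $\langle\bfc,\bfw\rangle=-d_k$, the $k$th column of $\Gamma_{T'}$ is $\bfc$. So the $k$th column of $B_{T'}$ is $G_{T'}^{-1}B\bfc$. By Corollary~\ref{cor:dual}, $b'_{ik}$ is the multiplicity of $T'_i$ in $E$ minus its multiplicity in $A\oplus A'$. These two objects have no common indecomposable summand, which proves the first two formulas.

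The relation $\bfv=\bfe-\bfw$ now reads $G_T=G_{T'}\sE$. Since $\sE^2=1$, we get
\[\Lambda_T=\sE^t\Lambda_{T'}\sE,\qquad B_T=\sE B_{T'}(D^{-1}\sE^tD).\]
The matrix $D^{-1}\sE^tD$ differs from the identity only in row $k$, where its entries are $d_j[b'_{jk}]_+/d_k-\delta_{kj}=[-b'_{kj}]_+-\delta_{kj}$. Taking the first $n$ columns gives $\tilde B_T=\sE\tilde B_{T'}\sF$.
\end{proof}

\section{Quantum Seeds Associated to Local Tilting Representations}\label{sec:seed}

For a labeled cluster object $T$, put $\bfX_T=(X_{T_1},\dots,X_{T_m})$ and $\Sigma_T=(\bfX_T,\tilde B_T,\Lambda_T)$. By Corollary~\ref{cor:frame} we have $X_{T_i}=\Psi_T(X^{G_T\alpha_i})$, and $\Psi_T$ is an injective algebra homomorphism. Hence $\Sigma_T$ is a quantum seed, and its normalized monomials are
\begin{equation}\label{eq:mono}
\bfX_T^\bfy=\Psi_T(X^{G_T\bfy}).
\end{equation}
Since $G_{T^0}=1$, the seed $\Sigma_{T^0}$ is the initial one.

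\begin{theorem}\label{th:seed}
For every labeled cluster object $T'$ and every $k\le n$ we have $\Sigma_{\mu_kT'}=\mu_k\Sigma_{T'}$.
\end{theorem}
\begin{proof}
Put $T=\mu_kT'$. Both kinds of mutation are involutions, so we may interchange $T$ and $T'$ if necessary and assume that $\Ext^1(T_k,T'_k)\neq0$. Theorem~\ref{th:mat} shows that the matrices change as in \eqref{eq:mut}. Combined with Theorem~\ref{th:exch} and \eqref{eq:mono}, it also gives
\[X_{T_k}=\bfX_{T'}^{\bfb_+-\alpha_k}+\bfX_{T'}^{\bfb_--\alpha_k}.\]
This identity was obtained in the completion of $\cT$. After multiplication by $X_{T'_k}$ it becomes an identity in $\cT$, so it holds in the skew field of fractions as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:seed}, the seeds of $\cA_{|\FF|}(\tilde B,\Lambda)$ are exactly the $\Sigma_T$. So its cluster variables are the $X_L$, where $L$ is an indecomposable summand of a labeled cluster object. By Theorems~\ref{th:hr}(3) and~\ref{th:conn}, these $L$ are the objects $I_i[-1]$, which give the initial variables, and all the exceptional representations of $Q$. It remains to show that $X_L$ determines $L$.

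By \eqref{eq:XL}, the exponents occurring in $X_L$ lie in $-{}^*\bfl-\tilde B\ZZ_{\ge0}^n$ and include $-{}^*\bfl$. As $\tilde B$ is injective, $X_L$ determines $\bfl$. In particular no representation gives an initial variable.

Finally, we recall why exceptional modules $M$ and $M'$ of the same class are isomorphic. Let $N$ be the intersection of the kernels of all maps $M\to M'$. As in Lemma~\ref{lem:t}, we have $\Ext^1(M/N,M')=0$ and $\Hom(N,M')=0$. Since $\Ext^1(N,M)=0$,
\[\dim\Hom(N,M)=\langle\bfn,\bfm\rangle=\langle\bfn,\bfm'\rangle\le0.\]
So $N=0$ and $\Ext^1(M,M')=0$. By symmetry $M\oplus M'$ is rigid, and Theorem~\ref{th:hr}(2) gives $M\cong M'$.
\end{proof}

Corollary~\ref{cor:frame} and \eqref{eq:mono} also identify the quantum cluster monomials: for $\bfy\in\ZZ_{\ge0}^m$ we have $\bfX_T^\bfy=X_L$ with $L=\bigoplus_iT_i^{y_i}$. The existence of counting polynomials for Grassmannians of rigid representations then follows from the quantum Laurent phenomenon, as explained in \cite{R2}.

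\begin{thebibliography}{BMRRT}
\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.
\bibitem[BR]{BR} A. Berenstein, D. Rupel, \emph{Quantum cluster characters of Hall algebras}, arXiv:1308.2992.
\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005), 405--455.
\bibitem[Bo]{Bo} K. Bongartz, \emph{Tilted algebras}, Lecture Notes in Math. 903, Springer, 1981, 26--38.
\bibitem[Br]{B} T. Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, arXiv:1603.00416.
\bibitem[BMRRT]{BMRRT} A. Buan, B. Marsh, M. Reineke, I. Reiten, G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.
\bibitem[CC]{CC} P. Caldero, F. Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. 81 (2006), 595--616.
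\bibitem[CK]{CK} P. Caldero, B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 983--1009.
\bibitem[CDZ]{CDZ} X. Chen, M. Ding, H. Zhang, \emph{The cluster multiplication theorem for acyclic quantum cluster algebras}, arXiv:2108.03558.
\bibitem[DXZ]{DXZ} M. Ding, F. Xu, H. Zhang, \emph{Acyclic quantum cluster algebras via Hall algebras of morphisms}, arXiv:1903.00864.
\bibitem[E]{E} A. Efimov, \emph{Quantum cluster variables via vanishing cycles}, arXiv:1112.3601.
\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.
\bibitem[FPZ]{FPZ} C. Fu, L. Peng, H. Zhang, \emph{Quantum cluster characters of Hall algebras revisited}, arXiv:2005.10617.
\bibitem[FuZ]{FuZ} C. Fu, H. Zhang, \emph{Acyclic quantum cluster algebras via Hall algebras associated to cluster categories}, arXiv:2609.14388.
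\bibitem[GL]{GL} W. Geigle, H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991), 273--343.
\bibitem[HR]{HR} D. Happel, C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.
\bibitem[HU]{HU} D. Happel, L. Unger, \emph{Almost complete tilting modules}, Proc. Amer. Math. Soc. 107 (1989), 603--610.
\bibitem[H1]{H1} A. Hubery, \emph{Acyclic cluster algebras via Ringel--Hall algebras}, preprint.
\bibitem[H2]{H2} A. Hubery, \emph{The cluster complex of an hereditary artin algebra}, Algebr. Represent. Theory 14 (2011), 1163--1185; arXiv:0812.1475.
\bibitem[J]{J} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), 7190--7237.
\bibitem[K]{K} B. Keller, \emph{On cluster theory and quantum dilogarithm identities}, arXiv:1102.4148.
\bibitem[LM]{LM} D. Labardini-Fragoso, L. Mou, \emph{Gentle algebras arising from surfaces with orbifold points of order 3, Part I: scattering diagrams}, arXiv:2203.11563.
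\bibitem[N]{N} K. Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. 162 (2013), 1313--1367.
\bibitem[NZ]{NZ} T. Nakanishi, A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012), 217--226.
\bibitem[Q]{Q} F. Qin, \emph{Quantum cluster variables via Serre polynomials}, J. Reine Angew. Math. 668 (2012), 149--190.
\bibitem[Re]{Re} M. Reineke, \emph{Counting rational points of quiver moduli}, Int. Math. Res. Not. (2006), Art. ID 70456.
\bibitem[Ri]{Ri} C. Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra 170 (1994), 526--546.
\bibitem[R1]{R1} D. Rupel, \emph{On a quantum analog of the Caldero--Chapoton formula}, Int. Math. Res. Not. (2011), 3207--3236.
\bibitem[R2]{R2} D. Rupel, \emph{Quantum cluster characters for valued quivers}, Trans. Amer. Math. Soc. 367 (2015), 7061--7102; arXiv:1109.6694.
\bibitem[SXX]{SXX} C. Shen, J. Xiao, F. Xu, \emph{A geometric realization of quantum cluster characters and multiplication formula}, arXiv:2611.36913.
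\bibitem[ST]{ST} D. Speyer, H. Thomas, \emph{Acyclic cluster algebras revisited}, arXiv:1203.0277.
\end{thebibliography}

\end{document}
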